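\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mb}{\mathbf}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The norm of random Toeplitz matrices:\\ all aspect ratios and Gumbel fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the first-order asymptotics of the spectral norm of $p\times n$ random Toeplitz and circulant matrices for all $p\le n$. The result includes the critical window $n\asymp p\log p$, where a new variational constant appears. It holds in $L^\gamma$ when the entries have bounded moments of order $\gamma>2$. For bounded $n/p$, we prove that the Toeplitz norm has Gumbel fluctuations and express the centering through a Fredholm determinant. This rests on the uniqueness and non-degeneracy of the extremal functions of the bilinear sine operator. The method also proves the Gumbel conjectures of Onatski for rectangular circulants and of Sen and Vir\'ag for symmetric Toeplitz matrices.
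\end{abstract}

\section{Introduction and main results}

\cite{sen13}, hereafter SV13, found the leading term of the top eigenvalue of a symmetric random Toeplitz matrix. \cite{onatski25}, hereafter O25, did the same for the norm of a non-symmetric rectangular one, provided that it is not too wide. In this paper we remove the restriction on the shape. For matrices of comparable dimensions, we also find the limiting distribution of the norm.

As in those papers, $\{a_i\}_{i\in\mathbb Z}$ are independent real random variables, whose laws may depend on $n$, such that
\begin{equation}\label{moments}
\E a_i=0,\qquad \E a_i^2=1,\qquad \E|a_i|^\gamma<A
\end{equation}
for fixed $\gamma>2$ and $A$. For $1\le p=p(n)\le n$, the Toeplitz and circulant matrices have entries
\[
(\mb T_{p\times n})_{kl}=a_{k-l},\qquad (\mb C_{p\times n})_{kl}=a_{(k-l)\bmod n},\qquad 0\le k<p,\quad 0\le l<n.
\]
For $r\ge1$, put $I=[-\frac12,\frac12]$, $J=[-\frac r2,\frac r2]$, and
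\begin{equation}\label{K}
K_{1,r}:=\sup\{\|v_1\star v_2\|_2: v_1\in L^2(I),\ v_2\in L^2(J),\ \|v_1\|_2=\|v_2\|_2=1\},
\end{equation}
where $\star$ is convolution. By Plancherel's theorem, this is the norm of the bilinear sine operator of O25. The main theorem of O25 states that
\begin{equation}\label{old}
\frac{\|\mb T_{p\times n}\|}{\sqrt{p\log n}}-K_{1,n/p}\overset{P}{\longrightarrow}0
\quad\text{if } n/p=o(\log^\alpha n)\text{ for some }\alpha<1,
\end{equation}
and that the convergence holds in $L^\gamma$ if $n/p$ is bounded.

Wider matrices require a second variational quantity. Let $\iota(x):=x-1-\log x$ and $\widehat\varphi(\xi):=\int\varphi(x)e^{-2\pi\rmi x\xi}\mathrm dx$. For $t\ge0$, define
\begin{equation}\label{Phi}
\Phi(t):=\sup\Big\{\int_{\mathbb R}|\widehat\varphi|^2F:\ \varphi\in L^2(I),\ \|\varphi\|_2=1,\ F\ge1,\ \int_{\mathbb R}\iota(F)\le t\Big\}.
\end{equation}

\begin{theorem}\label{thm1}
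Assume \eqref{moments}, and let $1\le p\le n$ be arbitrary. Then, as $n\to\infty$,
\[
\frac{\|\mb T_{p\times n}\|}{K_{1,n/p}\sqrt{n\,\Phi(p\log p/n)}}\overset{L^\gamma}{\longrightarrow}1,
\qquad
\frac{\|\mb C_{p\times n}\|}{\sqrt{n\,\Phi(p\log p/n)}}\overset{L^\gamma}{\longrightarrow}1.
\]
\end{theorem}

We show below that $1+t\le\Phi(t)\le1+K_{1,1}\sqrt{2t}+t$. In particular,
\[
n\Phi(p\log p/n)\ge p\log n+p\big(n/p-\log(n/p)\big).
\]
It follows that the convergence in \eqref{old} holds \emph{if and only if} $n/p=o(\log n)$. Whenever it holds, it holds in $L^\gamma$; O25 left this open for unbounded $n/p$. If $p\log p/n\to t\in(0,\infty)$, then $\|\mb T_{p\times n}\|^2/n\to\Phi(t)$.

Our second theorem refines \eqref{old} to a limit law. We write $\mathcal G$ for the Gumbel distribution $\exp(-e^{-x})$.

\begin{theorem}\label{thm2}
Assume \eqref{moments}, and let $n/p$ be bounded. Then
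\[
\frac{\|\mb T_{p\times n}\|^2}{pK_{1,n/p}^2}-\log p-\frac12\log\log p-\vartheta(n/p)\overset{d}{\longrightarrow}\mathcal G,
\]
where $\vartheta$ is the continuous function on $[1,\infty)$ defined in \eqref{theta}.
\end{theorem}

The same proof applies to two related ensembles. Let $\mb T^{(s)}_n=(a_{|k-l|})_{0\le k,l<n}$, and let $\lambda_1$ denote the largest eigenvalue.

\begin{theorem}\label{thm3}
Assume \eqref{moments}.
\begin{description}
\item[(i)] If $p/n\to c\in(0,1]$, then
\[
\frac{\|\mb C_{p\times n}\|^2}{p}-\log\frac n2-\theta_c\overset d\longrightarrow\mathcal G,\qquad
\theta_c:=-2\sum_{j\ge1}\log\Big(1-\frac{\sin^2(\pi cj)}{(\pi cj)^2}\Big).
\]
\item[(ii)] With the constant $\vartheta^{(s)}$ defined in \eqref{theta},
\[
\frac{\lambda_1(\mb T_n^{(s)})^2}{2nK_{1,1}^2}-\log n-\vartheta^{(s)}\overset d\longrightarrow\mathcal G.
\]
\end{description}
\end{theorem}

Part (i) was conjectured for Gaussian entries in O25, where $\theta_c$ was found and the corresponding stochastic lower bound was proved. For square circulants, see \cite{davis99} and \cite{barrera22}. Part (ii) proves Conjecture 5 and answers Question 3 of SV13.

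Earlier work on wide matrices gave the order of the norm. \cite{adamczak13} proved that $\E\|\mb T_{p\times n}\|=O(\sqrt n+\sqrt{p\log p})$ and that $\|\mb T_{p\times n}\|\sim\sqrt n$ when $n\gg p\log p$; see \cite{meckes07} for the square case. Theorem \ref{thm1} fills the gap between that regime and \eqref{old}. Problem \eqref{K} with $r=1$ goes back to \cite{garsia69}, and SV13 record the uniqueness of its even optimizer. We need uniqueness and non-degeneracy for every $r$.

We take from SV13 and O25 the circulant embedding and the grouping of large Fourier coefficients into clusters. Those papers discard the remaining coefficients. We cannot do so, because they contribute to the leading term in the critical window and to the shift in the Gumbel law. Our passage to Gaussian entries uses Lindeberg's method in the form of \cite{chatterjee06}, with a smooth maximum as in \cite{cck13}. We do not treat fluctuations when $n/p\to\infty$, and we have no closed form for $\Phi$ or $\vartheta$.

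Section \ref{sec:var} studies the variational problems. Sections \ref{sec:1}--\ref{sec:3} prove Theorems \ref{thm1}--\ref{thm3}. The proofs of four auxiliary results are in the Technical Appendix. Throughout, $c$ and $C$ are positive constants that may change from line to line, inner products are linear in the first argument, and
\[
\ell:=\log n,\qquad R:=\lceil\exp(\log^3\ell)\rceil,\qquad L:=\lceil\exp(\ell^{2/3})\rceil .
\]

\section{Variational characterization of the limits}\label{sec:var}

\subsection{The function $\Phi$}

\begin{lemma}\label{lem:Phi}
We have $1+t\le\Phi(t)\le1+K_{1,1}\sqrt{2t}+t$, and $\Phi(t)\le\Phi(bt)\le b\Phi(t)$ for $b\ge1$. In particular, $\Phi$ is continuous.
\end{lemma}

\begin{proof}
For the lower bound, take $\varphi=\mb 1_I$ and $F=1+(t/\epsilon)\mb 1_{[0,\epsilon]}$, and let $\epsilon\to0$. For $x\ge1$ we have $\frac12\log^2x\le\iota(x)$, so $x-1\le\iota(x)+\sqrt{2\iota(x)}$. Together with $|\widehat\varphi|\le1$, $\|\widehat\varphi\|_4^2\le K_{1,1}$ and the Cauchy--Schwarz inequality, this gives the upper bound. Finally, if $F$ is admissible for $bt$, then $1+(F-1)/b$ is admissible for $t$, by convexity of $\iota$.
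\end{proof}

\subsection{The extremal functions and the shift}

Write $K=K_{1,r}$, $S=I+J$, $(U_sv)(x)=e^{2\pi\rmi sx}v(x)$ and $v^*(x)=\overline{v(-x)}$. Young's inequality and the trial pair $(\mb 1_I,\mb 1_J/\sqrt r)$ give, as in O25,
\begin{equation}\label{Kbounds}
1-\frac1{3r}\le K^2\le1 .
\end{equation}
The supremum in \eqref{K} increases with both intervals and is homogeneous under their common dilation. It is therefore continuous in their lengths.

\begin{proposition}\label{prop:unique}
For each $r\ge1$, exactly one pair $(f,g)$ of non-negative functions attains the supremum in \eqref{K}. These functions are even, non-increasing in $|x|$, and continuous and positive on $I$ and $J$, respectively.

If $r_k\to r$ and $(f_k,g_k)$ are complex unit-norm pairs for the problems with parameters $r_k$, with $\|f_k\star g_k\|_2\to K$, then $(z_kU_{s_k}f_k,\,z_k'U_{s_k}g_k)\to(f,g)$ in $L^2$ for some real $s_k$ and unimodular $z_k,z_k'$.
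\end{proposition}

Put $h:=f\star g/K$. The Euler--Lagrange equations are
\begin{equation}\label{EL}
Kf=\mb 1_I(g\star h),\qquad Kg=\mb 1_J(f\star h),\qquad Kh=f\star g.
\end{equation}
Thus $f,g,h\le1/K$. By monotonicity, $\widehat f(\xi)$ and $\widehat g(\xi)$ are $O(1/(1+|\xi|))$.

For $w\in L^2(S)$, let $H(w):L^2(J)\to L^2(I)$ have kernel $w(x-y)$, so that $\ip{H(w)v_2}{v_1}=\ip{w}{v_1\star v_2^*}$. Define
\[
\cX(w):=\frac1K\begin{pmatrix}0&H(w)\\H(w)^*&0\end{pmatrix},\qquad
M(w):=\lambda_1(\cX(w))=\frac{\|H(w)\|}{K},\qquad \zeta:=\frac{(f,g)}{\sqrt2}.
\]
The seminorm $M$ satisfies $|\ip w{U_sh}|\le M(w)\le\|w\|_2$. It is invariant under $U_s$ and under unimodular factors. By Proposition \ref{prop:unique}, the top eigenvalue $1$ of the compact operator $\cX(h)$ is simple, with eigenvector $\zeta$.

Consider the real Hilbert space
\[
\cW:=\{w\in L^2(S):\ip wh=0,\ \Re\ip w{\rmi xh}=0\}.
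\]
For $w\in\cW$, the vector $\cX(w)\zeta$ lies in $f^\perp\oplus g^\perp$, which $\cX(h)$ preserves. We may therefore define
\begin{align}
Q(w)&:=2\ip{(1-\cX(h))^{-1}\cX(w)\zeta}{\cX(w)\zeta}\notag\\
&\phantom:=\max_{v_1\perp f,\ v_2\perp g}\Big\{\frac2K\Re\big[\ip w{v_1\star g+f\star v_2}+\ip h{v_1\star v_2}\big]-\|v_1\|_2^2-\|v_2\|_2^2\Big\}.\label{Q}
\end{align}
Let $\cQ\ge0$ be the symmetric operator on $\cW$ with quadratic form $Q$. It is trace class, because $w\mapsto\cX(w)\zeta$ is Hilbert--Schmidt. For general $w\in L^2(S)$, we write $Q(w)$ for the value of $Q$ at the orthogonal projection of $w$ on $\cW$.

\begin{proposition}\label{prop:nondeg}
For each $r\ge1$, $\|\cQ\|<1$.
\end{proposition}

For $r=1$, let $\cQ^{(s)}$ be the compression of $\cQ$ to $\{w\in\cW:w=w^*\}$. With $\sigma^2:=\int x^2h^2$, the shifts in Theorems \ref{thm2} and \ref{thm3} are
\begin{equation}\label{theta}
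\vartheta(r):=\frac12\log\frac{\pi\sigma^2}{\det(1-\cQ)},\qquad
\vartheta^{(s)}:=\frac12\log\frac{\sigma^2}{4\det(1-\cQ^{(s)})}\quad(r=1).
\end{equation}
By Proposition \ref{prop:unique}, $f,g,h$ depend continuously on $r$ in $L^2(\mathbb R)$. Extend all operators by zero. Then $\cX(h)$ and $w\mapsto\cX(w)\zeta$ are continuous in $r$ in the Hilbert--Schmidt norm, and $\cQ$ is continuous in the trace norm. Hence $\vartheta$ is continuous, and the constants below are uniform for bounded $r$.

\begin{lemma}\label{lem:pert}
If $\eta>0$ is small, $z>0$, $w\in\cW$ and $M(w)\le\eta z$, then
\[
M(zh+w)^2=z^2+(1+O(\eta))\,Q(w).
\]
\end{lemma}

\begin{proof}
Let $\mu=M(zh+w)\in[z,(1+\eta)z]$. On $\zeta^\perp$ we have $1-\cX(h)\ge c$. So the compression $\mathcal A$ of $\mu-z\cX(h)-\cX(w)$ to $\zeta^\perp$ lies between $(1\pm C\eta)z(1-\cX(h))$. Since $\cX(w)\zeta\perp\zeta$, the Schur complement formula gives
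\[
\mu-z=\ip{\mathcal A^{-1}\cX(w)\zeta}{\cX(w)\zeta}=(1+O(\eta))\frac{Q(w)}{2z}.
\]
Multiply by $\mu+z=2z(1+O(\eta))$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:1}

\subsection{Reduction to Gaussian entries}

\begin{lemma}\label{lem:lind}
Let $\mb X(a)=\sum_ka_k\mb A_k$ have at most $2n$ terms, where the $\mb A_k$ are Hermitian matrices of size at most $2n$ with $\|\mb A_k\|\le2$. Let $a$ and $a'$ both satisfy \eqref{moments}, and put $\Delta=\sqrt n/\ell$. Then, uniformly in $x$,
\[
\Prob\{\lambda_1(\mb X(a))\le x\}\le\Prob\{\lambda_1(\mb X(a'))\le x+2\Delta\}+o(1).
\]
Moreover, $\E\lambda_1(\mb X(a))-\E\lambda_1(\mb X(a'))=o(\sqrt n)$.
\end{lemma}

The lemma applies to $\mb T^{(s)}_n$ and to the Hermitian dilations of $\mb T_{p\times n}$ and $\mb C_{p\times n}$. The normalizations in Theorem \ref{thm1} have order $\sqrt{n+p\log p}$, and the fluctuations in Theorems \ref{thm2} and \ref{thm3} have order $\sqrt{n/\ell}$. Both are much larger than $\Delta$. So all convergences in probability or in distribution need only be proved for standard normal entries.

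Convergence in $L^\gamma$ then follows. Let $Y(a)$ be either of the norms in Theorem \ref{thm1}. It is a $\sqrt p$-Lipschitz function of $a$. In the Gaussian case, convergence in probability and concentration give $\E Y=O(\sqrt{n+p\log p})$, and Lemma \ref{lem:lind} extends this bound to all entries.

Write $a_k=a_k'+a_k''$, where $a_k''$ is the centered version of $a_k\mb 1\{|a_k|>\sqrt n\}$. Then
\[
|a_k'|\le2\sqrt n,\qquad \E\max_k|a_k''|^\gamma\le Cn,\qquad \E Y(a'')\le\sum_k\E|a''_k|\le Cn^{(3-\gamma)/2}=o(\sqrt n).
\]
For independent centered vectors $X_k$ in a normed space and $q>1$, the Hoffmann-J{\o}rgensen inequality \citep[Theorem 6.20]{ledoux91} states that
\[
\Big(\E\Big\|\sum X_k\Big\|^q\Big)^{1/q}\le C_q\Big(\E\Big\|\sum X_k\Big\|+\big(\E\max\|X_k\|^q\big)^{1/q}\Big).
\]
It shows that $Y(a'')=o(\sqrt n)$ in $L^\gamma$ and $Y(a')=O(\sqrt{n+p\log p})$ in $L^{2\gamma}$. Hence the $\gamma$-th power of the normalized norm is uniformly integrable.

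From now on, the entries are standard normal.

\subsection{Circulant embedding}

If $N\ge n+p$, then $\mb T_{p\times n}$ is distributed as the first $n$ columns of $\mb C_{p\times N}$. Put $d_j=N^{-1/2}\sum_{k=0}^{N-1}a_ke^{-2\pi\rmi jk/N}$. Then
\begin{equation}\label{embed}
N^{-1/2}\mb T_{p\times n}=\sum_{j\in\mathbb Z_N}d_j\,\mb x_j\mb y_j^*,
\end{equation}
where $\mb x_j\in\mathbb C^p$ and $\mb y_j\in\mathbb C^n$ have coordinates $N^{-1/2}e^{2\pi\rmi jk/N}$. The $d_j$ with $0<j<N/2$ are independent standard complex Gaussians, and $d_{N-j}=\overline{d_j}$. The same formula with $n=N$ represents $\mb C_{p\times N}$, and then the $\mb y_j$ are orthonormal. Therefore
\begin{equation}\label{circ}
\frac{\|\mb C_{p\times N}\|^2}N=\max_{\|\mb v\|=1}\frac1N\sum_j|d_j|^2|\cP_{\mb v}(j/N)|^2,\qquad
\cP_{\mb v}(\theta):=\sum_{k=0}^{p-1}v_ke^{-2\pi\rmi k\theta}.
\end{equation}

\begin{lemma}\label{lem:TC}
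If $N\ge n+p$ and $n/N\to1$, then $\|\mb T_{p\times n}\|/\|\mb C_{p\times N}\|\overset P\to1$ in this embedding.
\end{lemma}

\begin{proof}
Write $\mb C=\mb C_{p\times N}$, and choose a unit top eigenvector $\mb v$ of $\mb C\mb C^*$ as a measurable function of $\mb C\mb C^*$. A cyclic shift of the columns of $\mb C$ preserves both its law and $\mb C\mb C^*$. So $\E\big[|(\mb C^*\mb v)_l|^2/\|\mb C\|^2\big]=1/N$ for every $l$. The squared ratio in the lemma is thus at most $1$ and has mean at least $n/N$.
\end{proof}

\subsection{Reduction to cell averages}

We begin with the critical case $p\log p/n\to t\in(0,\infty)$. Fix a large integer $b$, let $q=\lceil n/(bp)\rceil$, and let $N$ be the first multiple of $q$ with $N\ge n+p$. Then $N\sim n$, $pq/N\to1/b$ and $q\sim\log p/(bt)$.

Divide the circle $[0,1)$ into \emph{cells} $[iq/N,(i+1)q/N)$. Let $F_i$ be the average of the $q$ values $|d_j|^2$ with $j/N$ in cell $i$, and let $\cF$ equal $F_i$ on that cell. For a non-negative function $G$, put $\Lambda(G):=\max_{\|\mb v\|=1}\int_0^1|\cP_{\mb v}|^2G$.

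The measures $N^{-1}\sum|d_j|^2\delta_{j/N}$ and $\cF\,\mathrm d\theta$ give each cell the same mass. For $\theta,\theta'$ in one cell,
\[
|\cP_{\mb v}(\theta)-\cP_{\mb v}(\theta')|^2\le\frac qN\int_{\rm cell}|\cP_{\mb v}'|^2.
\]
Couple the two measures cell by cell and apply Minkowski's inequality. The two $L^2$ norms of $\cP_{\mb v}$ differ by at most $(q/N)(\int|\cP_{\mb v}'|^2\cF)^{1/2}$. As $\cP'_{\mb v}=\cP_{\mb v'}$ with $\|\mb v'\|\le2\pi p$, we obtain from \eqref{circ}
\begin{equation}\label{cells}
\|\mb C_{p\times N}\|^2/N=(1+O(1/b))\,\Lambda(\cF),
\end{equation}
with an absolute implied constant.

To compare $\Lambda$ with $\Phi$, let $\varphi_{\mb v}$ equal $\sqrt p\,v_k$ on the $k$-th of $p$ equal subintervals of $I$. Then $\|\varphi_{\mb v}\|_2=\|\mb v\|$ and
\begin{equation}\label{step}
|\widehat{\varphi_{\mb v}}(\xi)|^2=\frac{|\cP_{\mb v}(\xi/p)|^2}{p}\cdot\frac{\sin^2(\pi\xi/p)}{(\pi\xi/p)^2}.
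\end{equation}
Note also that $\Lambda$ is invariant under rotations of the circle.

\subsection{Proof of the upper bound}

Fix $\epsilon>0$, and call a cell \emph{active} if $F_i>1+\epsilon$. Chernoff's bound gives $\Prob\{F_i>x\}\le e^{-q\iota(x)}$ for $x\ge1$. For cells that touch $0$ or $1/2$, it holds with half this exponent. So a cell is active with probability at most $p^{-c}$.

There are $O(p)$ cells, and $R=p^{o(1)}$. By the union bound, there are constants $m$ and $C$ such that the following hold with high probability:
\begin{description}
\item[(a)] $\max_iF_i\le C$, and no cell within $2R^2$ cells of $0$ or $1/2$ is active;
\item[(b)] any $R^2$ consecutive cells include at most $m$ active ones;
\item[(c)] the sum of $q\iota(F_i)$ over these active cells is at most $(1+\epsilon)\log p$.
\end{description}
For (c), note that (a) and (b) leave $p^{1+o(1)}$ possible sets of at most $m$ cells. In each set, the variables $q\iota(F_i\vee1)$ are independent and stochastically dominated by standard exponentials. Their sum exceeds $(1+\epsilon)\log p$ with probability at most $p^{-1-\epsilon+o(1)}$.

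Join two active cells if they are at most $R$ cells apart, and call the resulting classes \emph{clusters}. By (b), a cluster spans fewer than $R^2$ cells. For a cluster $E$, put $G_E=(\cF-1)\mb 1_E$, and let $G=\sum_EG_E$. Then $\cF\le1+\epsilon+G$.

The number $\Lambda(G)$ is the norm of the integral operator with kernel
\[
\sqrt{G(\theta)G(\theta')}\,\sum_{k=0}^{p-1}e^{2\pi\rmi k(\theta-\theta')}.
\]
The sum is at most $1/(2\dist(\theta,\theta'))$ in modulus. By (a), (b) and Schur's test, the part of the operator that connects different clusters has norm $O(\log p/R)$. Hence
\[
\Lambda(\cF)\le1+\epsilon+\max_E\Lambda(G_E)+o(1).
\]
Rotate $E$ to within $o(1)$ of the origin. In \eqref{Phi}, take $\varphi=\varphi_{\mb v}$, and let $F(\xi)=1+G_E(\xi/p)$ for $|\xi|\le p/2$ and $F=1$ elsewhere. By (c), $\int\iota(F)\le(1+\epsilon)p\log p/N$. By \eqref{step} and Lemma \ref{lem:Phi},
\[
1+\Lambda(G_E)\le(1+\epsilon+o(1))\Phi(t).
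\]
Since $\epsilon$ is arbitrary, $\Lambda(\cF)\le\Phi(t)+o_P(1)$.

\subsection{Proof of the lower bound}

Fix $\epsilon>0$. Take an almost optimal pair in \eqref{Phi}, shrink $F-1$ slightly, restrict to a bounded interval, and modulate $\varphi$. This gives an integer $A_0$ and a pair with
\[
\int_0^{A_0}\iota(F)<t,\qquad \int_0^{A_0}|\widehat\varphi|^2F>\Phi(t)-\epsilon .
\]
For all large $b$, both inequalities remain true when $F$ is replaced by its averages $\bar F_1,\dots,\bar F_{A_0b}$ over consecutive intervals of length $1/b$. For the first one, this is Jensen's inequality.

The interval $(0,1/2)$ contains at least $cp$ disjoint groups of $A_0b$ consecutive cells, and these groups are independent. Call a group successful if its $i$-th cell average is at least $\bar F_i$ for every $i$. By Cram\'er's theorem, this has probability
\[
\exp\Big(-q\sum_i\iota(\bar F_i)+o(q)\Big)\ge p^{-1+c}.
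\]
So, with high probability, some group is successful. Rotate it to start at $0$, and choose $\mb v$ so that $\varphi_{\mb v}$ is the projection of $\varphi$ on the step functions. Then $\|\mb v\|\le1$, and $\widehat{\varphi_{\mb v}}\to\widehat\varphi$ uniformly. By \eqref{step}, $\Lambda(\cF)\ge\Phi(t)-\epsilon-o(1)$.

Let $b\to\infty$ in \eqref{cells} and apply Lemma \ref{lem:TC}. We obtain
\begin{equation}\label{critical}
\|\mb T_{p\times n}\|^2/n\overset P\to\Phi(t)\qquad\text{if }p\log p/n\to t\in(0,\infty).
\end{equation}

\subsection{The remaining regimes}

Passing to subsequences, we may assume that $n/p$ and $t_n:=p\log p/n$ have limits in $[0,\infty]$. If $n/p$ is bounded, then $n\Phi(t_n)\sim p\log p$, and the claim follows from Theorems \ref{thm2} and \ref{thm3}(i). Their proofs use only Lemma \ref{lem:lind} and \eqref{embed} from this section.

Let $n/p\to\infty$. Then $K_{1,n/p}\to1$ by \eqref{Kbounds}. Lemma \ref{lem:TC} gives $\|\mb C_{p\times n}\|\sim\|\mb T_{p\times(n-p)}\|$ in probability, so it suffices to treat Toeplitz matrices. In view of \eqref{critical}, two cases remain.

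If $t_n\to0$, the first row has squared norm $(1+o_P(1))n$. Adding rows until $p\log p\sim\epsilon n$ shows that $\|\mb T_{p\times n}\|^2/n\le\Phi(\epsilon)+o_P(1)$, and $\Phi(\epsilon)\to1$ as $\epsilon\to0$.

If $t_n\to\infty$, take $N=n+p$. By \eqref{circ},
\[
\|\mb C_{p\times N}\|^2\ge p\max_j|d_j|^2=(1+o_P(1))p\log p,
\]
and Lemma \ref{lem:TC} transfers this bound to $\mb T_{p\times n}$. Adding columns until $n\sim\epsilon p\log p$ shows that $\|\mb T_{p\times n}\|^2/(p\log p)\le\epsilon\Phi(1/\epsilon)+o_P(1)$, and $\epsilon\Phi(1/\epsilon)\to1$ as $\epsilon\to0$. This completes the proof. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:2}

Let $N=n+p$ and $r=n/p$. We may assume that $r$ converges. Throughout, $u=u_n>0$ is a deterministic level with $u^2=\ell+O(\log\ell)$.

We use Gaussian concentration in the following form. If $Y$ is a $1$-Lipschitz function of independent standard complex Gaussians, or of independent $\mathcal N(0,1/2)$ variables, then $\Prob\{Y>\E Y+x\}\le e^{-x^2}$.

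\subsection{Reduction to block-diagonal form}

The following deterministic lemma keeps the small coefficients near each cluster. The symbol $\mb G[V]$ denotes a principal submatrix.

\begin{lemma}\label{lem:cluster}
Fix $\eta>0$ and $m\ge1$. Let $\mb G$ and $\mb D$ be Hermitian matrices made of $1\times1$ or $2\times2$ blocks indexed by $\mathbb Z_N$, with $N\le2n$. Suppose that $0\le\mb G\le1$, that $\|\mb G_{jk}\|\le(1+\dist(j,k))^{-1}$, and that $\mb D$ is block-diagonal with $\|\mb D\|\le2\sqrt\ell$.

Call $j$ active if $\|\mb D_{jj}\|>\eta\sqrt\ell$, and suppose that no arc of $R^2$ indices contains more than $m$ active ones. Define the windows as the maximal arcs of indices within distance $R$ of the active set. Then, for large $n$, the numbers
\[
\lambda_1(\mb G^{1/2}\mb D\mb G^{1/2})\vee2\eta\sqrt\ell
\quad\text{and}\quad
\max_{V\text{ a window}}\lambda_1(\mb G[V]^{1/2}\mb D[V]\mb G[V]^{1/2})\vee2\eta\sqrt\ell
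\]
differ by at most $\ell^{-2}$.
\end{lemma}

Let $e_j(x)=(1+r)^{-1/2}e^{2\pi\rmi jx/(1+r)}$, $j\in\mathbb Z$, be the Fourier basis of $L^2(S)$. For an arc $V\subset(0,N/2)$, put
\[
\mb X_V:=\sum_{j\in V}d_j\mb x_j\mb y_j^*,\qquad W_V:=\sum_{j\in V}d_je_j .
\]
We have $H(W_V)=\sqrt{1+r}\sum_{j\in V}d_j(e_j\mb 1_I)(e_j\mb 1_J)^*$. Bessel's inequality gives
\begin{equation}\label{sup}
M(W_V)\le C\max_{j\in V}|d_j|.
\end{equation}

Multiply $\mb x_j$ and $\mb y_j$ by the unimodular constants that center their coordinate ranges, and absorb these constants in $d_j$. The law of $(d_j)_{0<j<N/2}$ does not change, and now
\[
\ip{\mb x_j}{\mb x_k}=\frac{\sin(\pi(j-k)p/N)}{N\sin(\pi(j-k)/N)},\qquad
\ip{e_j\mb 1_I}{e_k\mb 1_I}=\frac{\sin(\pi(j-k)p/N)}{\pi(j-k)}.
\]
The same formulas hold with $(\mb y,J,n)$ in place of $(\mb x,I,p)$. For $|V|\le L$, the corresponding Gram matrices differ by $O(L/N)$ in norm, so their square roots differ by $O(\sqrt{L/N})$. If $\mb G_1,\mb G_2$ are the Gram matrices of the $\mb x_j$ and $\mb y_j$, then $\|\mb X_V\|=\|\mb G_1[V]^{1/2}\operatorname{diag}(d_j)\mb G_2[V]^{1/2}\|$. The analogous identity holds for $H(W_V)$. Therefore
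\begin{equation}\label{gram}
\frac{\sqrt N\|\mb X_V\|}{K\sqrt p}=M(W_V)+O\big(\sqrt{L/N}\max_j|d_j|\big).
\end{equation}

Let $B_i=\{(i-1)L+1,\dots,iL\}$ for $1\le i<N/(2L)$. We call these sets \emph{blocks}. The variables $M(W_{B_i})$ are independent and identically distributed.

\begin{proposition}\label{prop:blocks}
With high probability,
\[
\frac{\|\mb T_{p\times n}\|}{K\sqrt p}\vee(u-1)=\max_iM(W_{B_i})\vee(u-1)+O(\ell^{-2}).
\]
\end{proposition}

\begin{proof}
Take $\mb G=\mb G_1\oplus\mb G_2$ and $\mb D_{jj}=\left(\begin{smallmatrix}0&d_j\\ \overline{d_j}&0\end{smallmatrix}\right)$. Then $\mb G$ is a projection with the decay required in Lemma \ref{lem:cluster}. Fix $\eta$ so small that $2\eta\sqrt{N\ell}/(K\sqrt p)<u-1$.

An index is active with probability $O(n^{-\eta^2/2})$, and $R,L=n^{o(1)}$. So, for large $m$, the hypotheses of the lemma hold with high probability, and no index within $3L$ of $0$ or $N/2$ is active. Every window has at most $R^2$ indices. Windows in $(N/2,N)$ are mirror images of those in $(0,N/2)$ and give the same norms.

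Apply the lemma to the sequence $(d_j)$, and also to its restriction to each block. The two resulting families of arcs in $(0,N/2)$ coincide, except for arcs of length at most $R^2$ near the endpoints of the blocks. There are $O(R^4N/L)$ deterministic candidates for these exceptional arcs.

For such an arc $V$, \eqref{sup} gives $\E M(W_V)\le C\sqrt{\log R}$. By concentration, the probability that some candidate has $M(W_V)>u-2$ is at most
\[
CR^4\frac NL\exp\big(-(u-C\sqrt{\log R})^2\big)\le\exp\big(C\sqrt{\ell\log R}-\ell^{2/3}\big)\to0 .
\]
The proposition now follows from \eqref{gram}.
\end{proof}

\subsection{The shape of an exceptional block}

Write $B=B_1$.

\begin{lemma}\label{lem:shape}
For each $\eta>0$, there are $\kappa\in(0,\eta)$ and an event $\Omega$ with $\Prob(\Omega^c)\le2e^{-(1+\kappa)u^2}$ that have the following property. On $\Omega$, if $M(W_B)\ge(1-\kappa)u$, then
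\begin{equation}\label{near}
M(W_B-ue^{\rmi\phi}U_{s_0}h)\le\eta u\quad\text{for some real }\phi,s_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $W'$ be the sum of the terms of $W_B$ with $|d_j|>\kappa u/C$, where $C$ is the constant in \eqref{sup}. Then $M(W_B-W')\le\kappa u$. Define $\Omega=\{\|W'\|_2\le(1+\kappa)u\}$. By independence,
\[
\E\exp\big(\|W'\|_2^2/(1+\kappa)\big)\le(1+n^{-c})^L\le2,
\]
and Markov's inequality bounds $\Prob(\Omega^c)$.

On $\Omega$, suppose that $M(W_B)\ge(1-\kappa)u$. There are unit $v_1,v_2$ with $\ip{W'/u}{v_1\star v_2/K}\ge1-2\kappa$. Hence $\|v_1\star v_2\|_2\ge K(1-O(\kappa))$ and $\|W'/u-v_1\star v_2/K\|_2=O(\sqrt\kappa)$. For small $\kappa$, Proposition \ref{prop:unique} places $v_1\star v_2/K$ within $\eta/2$ of some $e^{\rmi\phi}U_{s_0}h$. This yields \eqref{near}.
\end{proof}

For $w\in L^2(S)$ and real $s$, define
\[
Z(s):=\ip w{U_sh},\qquad \Psi(s):=\Re\frac{Z'(s)}{Z(s)},\qquad
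w^s:=e^{-\rmi\arg Z(s)}U_{-s}w,\qquad Q_s:=Q(w^s).
\]
Put $\lambda:=4\pi^2\sigma^2$ and $\delta:=u^{-3}$. If $w_0$ denotes the projection of $w^s$ on $\cW$, then
\begin{equation}\label{decomp}
w^s=|Z(s)|\,h+\frac{|Z(s)|\Psi(s)}{\lambda}\,2\pi\rmi xh+w_0 .
\end{equation}

\begin{lemma}\label{lem:peak}
For each $\epsilon>0$ and all sufficiently small $\eta>0$, the following holds for large $n$. If $w=W_B$ satisfies \eqref{near}, then
\[
\mathcal I:=\{s:|Z(s)|\ge(1-2\eta)u,\ |\Psi(s)|<\delta\}
\]
is an interval whose length lies between $(1\pm\epsilon)2\delta/\lambda$. For every $s\in\mathcal I$,
\[
\big|M(w)^2-|Z(s)|^2-Q_s\big|\le\epsilon(1+Q_s).
\]
\end{lemma}

\begin{proof}
Let $\rho(s)=\int h^2\cos(2\pi sx)\,\mathrm dx$. Then $\rho(0)=1$, $\rho'(0)=0$, $\rho''(0)=-\lambda$, and $|\rho(s)|\le1-c\min(s^2,1)$. Each $x^kh$ is a combination of the convolutions $(x^if)\star(x^{k-i}g)$. Hence \eqref{near} implies, for all $s$,
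\[
|Z^{(k)}(s)-ue^{\rmi\phi}\rho^{(k)}(s-s_0)|\le C_k\eta u,\qquad k=0,1,2,\qquad C_0=1 .
\]
So $|Z(s)|\ge(1-2\eta)u$ forces $|s-s_0|\le C\sqrt\eta$. On this interval $\Psi'=-\lambda+O(\sqrt\eta)$, and $\Psi(s_0)=O(\eta)$. The set where $|\Psi|<\delta$ is therefore a subinterval of the stated length, within $O(\eta)$ of $s_0$. On that subinterval, $|Z|\ge(1-\eta-O(\eta^2))u\ge(1-2\eta)u$.

For $s\in\mathcal I$, we have $e^{\rmi\arg Z(s)}=e^{\rmi\phi}+O(\eta)$, so $M(w^s-uh)=O(\eta u)$. The middle term of \eqref{decomp} has norm $O(u^{-2})$. Thus $M(w_0)=O(\eta u)$, and removing the middle term changes $M(w)^2=M(w^s)^2$ by $O(1/u)$. Now apply Lemma \ref{lem:pert}.
\end{proof}

\subsection{The tail of one block}

\begin{proposition}\label{prop:tail}
As $n\to\infty$,
\[
\Prob\{M(W_B)>u\}\sim\frac{L}{1+r}\sqrt{\frac{\lambda}{\pi\det(1-\cQ)}}\;ue^{-u^2}.
\]
\end{proposition}

\begin{proof}
Fix a small $\epsilon>0$ such that $(1+2\epsilon)\|\cQ\|<1$ for all large $n$. This is possible by Proposition \ref{prop:nondeg}. Choose $\eta<1/4$ from Lemma \ref{lem:peak}, and then $\kappa$ and $\Omega$ from Lemma \ref{lem:shape}.

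\paragraph{Step 1 - Counting peaks.}
We count in the manner of Kac and Rice. Define the events
\begin{align*}
E_s^+&=\{|Z(s)|\ge(1-2\eta)u,\ |\Psi(s)|<\delta,\ |Z(s)|^2+(1+\epsilon)Q_s\ge u^2-\epsilon\},\\
E_s^-&=\{|Z(s)|\ge(1-\kappa)u,\ |\Psi(s)|<\delta,\ |Z(s)|^2+(1-\epsilon)Q_s>u^2+\epsilon\}.
\end{align*}
Let $\mathcal J=[R,\,L/(1+r)-R]$, and for $w=W_B$ put
\[
\mathcal N^+=\frac\lambda{2\delta}\int_{\mathbb R}\mb 1_{E_s^+}\mathrm ds,\qquad
\mathcal N^-=\frac\lambda{2\delta}\int_{\mathcal J}\mb 1_{E_s^-}\mathrm ds .
\]
Since $|Z(s)|\le M(w)$, the two lemmas show that, on $\Omega$,
\begin{equation}\label{sandwich}
\frac{\mathcal N^-}{1+\epsilon}\le\mb 1\{M(W_B)>u\}\le\frac{\mathcal N^+}{1-\epsilon}.
\end{equation}
Also, $\mathcal N^-\le CLu^3$ always, and $Lu^3\Prob(\Omega^c)=o(e^{-u^2})$. It remains to compute $\E\mathcal N^\pm$.

\paragraph{Step 2 - White noise.}
Extend $(d_j)_{j\in B}$ to an i.i.d.\ sequence on $\mathbb Z$, and let $W=\sum_{j\in\mathbb Z}d_je_j$ be the resulting complex white noise on $S$. The quantities $Z(s)$, $\Psi(s)$ and $Q_s$ are well defined for $w=W$, because $\cQ$ is trace class. The law of $W$ is invariant under $U_s$ and under unimodular factors. By \eqref{decomp}, the variables $|Z(s)|^2$, $|Z(s)|\Psi(s)$ and $Q_s$ are independent. The first is standard exponential, the second is $\mathcal N(0,\lambda/2)$, and $\E e^{\beta Q_s}=\det(1-\beta\cQ)^{-1/2}$.

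Conditionally on $Z(s)$ and $Q_s$, the probability that $|\Psi(s)|<\delta$ is at most $2\delta|Z|/\sqrt{\pi\lambda}$. It equals this value times $1+O(\delta^2|Z|^2)$. Furthermore,
\begin{equation}\label{radial}
\E\big[|Z|\,\mb 1\{|Z|^2>y\}\big]\sim\sqrt y\,e^{-y}\qquad(y\to\infty).
\end{equation}
Use this with $y$ equal to the larger of the two thresholds that $E_s^\pm$ imposes on $|Z|^2$. Then integrate over $Q_s$. After normalization, the integrand is bounded by $Ce^{(1\pm\epsilon)Q_s}$, which is uniformly integrable by the choice of $\epsilon$. For $w=W$, we get
\begin{equation}\label{intensity}
\frac\lambda{2\delta}\Prob(E_s^\pm)\sim e^{\pm\epsilon}\sqrt{\frac{\lambda}{\pi\det(1-(1\pm\epsilon)\cQ)}}\;ue^{-u^2}.
\end{equation}
This formula is unchanged if the three thresholds in $E_s^\pm$ are moved by $R^{-1/4}=o(\delta)$.

\paragraph{Step 3 - Points of $\mathcal J$.}
Consider the Hilbertian seminorm $[w]_s:=\|\cX(U_{-s}w)\zeta\|$, which is invariant under unimodular factors. We have $h=f\star g/K$ and $xh=((xf)\star g+f\star(xg))/K$. Therefore
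\[
|Z(s)|+|Z'(s)|+\sup_\phi Q(e^{\rmi\phi}U_{-s}w)^{1/2}\le C[w]_s .
\]
The decay of $\widehat f$ and $\widehat g$ gives $[e_j]_s\le C/(1+|s-j/(1+r)|)$. Hence $\E[W]_s^2\le C$, and $\E[W-W_B]_s^2\le C/R$ for $s\in\mathcal J$.

By concentration, $[W]_s\le u^2$ and $[W-W_B]_s\le R^{-1/3}$ outside an event of probability $O(e^{-cu^4})$. When these bounds hold and either version of $|Z(s)|$ is at least $u/2$, the two versions of each of
\[
|Z(s)|,\qquad\Psi(s),\qquad|Z(s)|^2+(1\pm\epsilon)Q_s
\]
differ by $O(u^4R^{-1/3})\le R^{-1/4}$. So \eqref{intensity} also holds for $w=W_B$, uniformly in $s\in\mathcal J$.

\paragraph{Step 4 - Points outside $\mathcal J$.}
The seminorm
\[
w\mapsto\sup_\phi\big(|Z(s)|^2+(1+\epsilon)Q(e^{\rmi\phi}U_{-s}w)\big)^{1/2}
\]
is at most $\|w\|_2$, because $(1+\epsilon)\|\cQ\|\le1$ and $\cW\perp h$. It is also at most $C[w]_s$, so its mean at $W_B$ is bounded. Concentration gives $\Prob(E_s^+)\le e^{-(u-C)^2}$ for every $s$. The points outside $\mathcal J$ and within $2R$ of it thus contribute at most $CRu^3e^{Cu-u^2}=o(Le^{-u^2})$ to $\E\mathcal N^+$.

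At distance $D\ge R$ from $[0,L/(1+r)]$, the variable $Z(s)$ has variance $O(1/D)$, so $\Prob(E^+_s)\le e^{-cDu^2}$. These points contribute $o(e^{-u^2})$.

Take expectations in \eqref{sandwich}, use \eqref{intensity} on $\mathcal J$, and let $\epsilon\to0$.
\end{proof}

To finish the proof of Theorem \ref{thm2}, set $u^2=\log p+\frac12\log\log p+\vartheta(r)+x$. There are $(1+o(1))N/(2L)$ blocks, and $N=(1+r)p$. By Proposition \ref{prop:tail}, the expected number of blocks with $M(W_{B_i})>u$ is asymptotic to
\[
p\sqrt{\frac{\pi\sigma^2}{\det(1-\cQ)}}\;ue^{-u^2}\longrightarrow e^{-x}.
\]
By independence, $\Prob\{\max_iM(W_{B_i})\le u\}\to\exp(-e^{-x})$. The error in Proposition \ref{prop:blocks} changes $u^2$ by $o(1)$, so the theorem follows. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec:3}

\subsection{Circulant matrices}

Take $N=n$ in \eqref{embed}, so that $\mb G_2$ is the identity. Let $\chi_j(x)=e^{2\pi\rmi jxp/n}\mb 1_I(x)$. These are unit vectors, and
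\[
|\ip{\chi_i}{\chi_j}|^2=\omega_{i-j},\qquad \omega_k:=\frac{\sin^2(\pi kp/n)}{(\pi kp/n)^2}.
\]
Note that $\omega_*:=\sup_{k\ne0}\omega_k$ is bounded away from $1$. Define $M_V^2:=\lambda_1(\sum_{j\in V}|d_j|^2\chi_j\chi_j^*)$. Then $M_V$ is a seminorm in $(d_j)$, bounded by the $\ell^2$ norm. It satisfies \eqref{sup}, and it satisfies \eqref{gram} with $K$ replaced by $1$. Only these properties were used in Proposition \ref{prop:blocks}, which therefore holds for $\|\mb C_{p\times n}\|/\sqrt p$ and $M_{B_i}$. It now suffices to prove that
\begin{equation}\label{ctail}
\Prob\{M_B>u\}\sim Le^{\theta_c-u^2}.
\end{equation}
For $j\in B$, put
\[
\mb Y_j=\sum_{i\in B\setminus\{j\}}|d_i|^2\chi_i\chi_i^*,\qquad
Q_j=\ip{\mb Y_j\chi_j}{\chi_j}=\sum_{i\in B\setminus\{j\}}\omega_{i-j}|d_i|^2 .
\]

\emph{Lower bound.} We have $M_B^2\ge|d_j|^2+Q_j$. So each of the events $\{|d_j|^2>\max(u^2-Q_j,\frac34u^2)\}$ implies $M_B>u$. Uniformly in $j$ at distance at least $R$ from the ends of $B$, this event has probability
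\[
e^{-u^2}\E e^{\min(Q_j,u^2/4)}\sim e^{-u^2}\prod_{k\ne0}(1-\omega_k)^{-1}\sim e^{\theta_c-u^2}.
\]
Two such events occur together with probability at most $e^{-3u^2/2}$. Bonferroni's inequality gives the lower bound in \eqref{ctail}.

\emph{Upper bound.} Fix a small $\kappa$. Define $\Omega$ as in the proof of Lemma \ref{lem:shape}, and call the indices retained in $W'$ large. On $\Omega\cap\{M_B>u\}$, some unit vector $y$ satisfies
\[
\sum_{j\text{ large}}|d_j|^2|\ip y{\chi_j}|^2\ge(1-\kappa)^2u^2,\qquad \sum_{j\text{ large}}|d_j|^2\le(1+\kappa)^2u^2 .
\]
At most one $j$ has $|\ip y{\chi_j}|^2>(1+\sqrt{\omega_*})/2$. So the other large indices have $\sum|d_i|^2=O(\kappa)u^2$, and $\|\mb Y_j\|=O(\kappa)u^2$ for this $j$. Since $\|\mb Y_j\chi_j\|^2\le\|\mb Y_j\|Q_j$, the Schur complement formula gives
\[
M_B^2\le|d_j|^2+Q_j+\frac{\|\mb Y_j\chi_j\|^2}{M_B^2-\|\mb Y_j\|}\le|d_j|^2+(1+C\kappa)Q_j .
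\]
Hence
\[
\Prob\{M_B>u\}\le\Prob(\Omega^c)+Le^{-u^2}\prod_{k\ne0}\big(1-(1+C\kappa)\omega_k\big)^{-1}.
\]
Letting $\kappa\to0$ proves \eqref{ctail}. Part (i) follows on taking $u^2=\log(n/2)+\theta_c+x$.

\subsection{Symmetric Toeplitz matrices}

Here $r=1$, $N=2n$ and $f=g$. As in SV13, replace $a_0$ by $\sqrt2a_0$, which changes $\lambda_1$ by $O_P(1)$. Then
\[
\frac{\mb T^{(s)}_n}{\sqrt{2N}}=\sum_jd_j\mb x_j\mb x_j^*,\qquad
d_j=\frac{1}{\sqrt N}\Big(a_0+(-1)^ja_n+\sqrt2\sum_{k=1}^{n-1}a_k\cos\frac{\pi jk}n\Big).
\]
The $d_j$ with $0<j<n$ are independent $\mathcal N(0,1/2)$ variables, and $d_{N-j}=d_j$. Apply Lemma \ref{lem:cluster} with the scalar blocks $\mb G=\mb G_1$ and $\mb D_{jj}=d_j$. The proof of Proposition \ref{prop:blocks} then compares $\lambda_1(\mb T_n^{(s)})/(K\sqrt{2n})$ with $\max_i\lambda_1(H(W_{B_i}))/K$.

Now $W$ is white noise on the real space $\{w=w^*\}$. This space is preserved by $U_s$ and contains $h$ and $\rmi xh$. Lemmas \ref{lem:shape} and \ref{lem:peak} and Steps 1, 3 and 4 of Proposition \ref{prop:tail} apply as written. In Step 2, $Z(s)$ is real and $\mathcal N(0,1/2)$, the variable $|Z|\Psi$ is still $\mathcal N(0,\lambda/2)$, and the three variables are still independent. The operator $\cQ$ is replaced by $\cQ^{(s)}$, and the right side of \eqref{radial} becomes $e^{-y}/\sqrt\pi$. Therefore
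\[
\Prob\{M(W_B)>u\}\sim L\sigma\det(1-\cQ^{(s)})^{-1/2}e^{-u^2}.
\]

The operator $H(h)$ is non-negative, since $\widehat h=\widehat f^{\,2}/K\ge0$. Under \eqref{near}, the Hermitian operator $H(W_B)$ is within $K\eta u$ of the semi-definite operator $u\cos\phi\,H(U_{s_0}h)$. So, on $\Omega$, it cannot have eigenvalues both above $Ku$ and below $-Ku$. As $W_B$ and $-W_B$ have the same law,
\[
\Prob\{\lambda_1(H(W_B))>Ku\}\sim\tfrac12\Prob\{M(W_B)>u\}\sim Le^{\vartheta^{(s)}-u^2}.
\]
There are $(1+o(1))n/L$ independent blocks, and part (ii) follows. \qed

\section{Technical Appendix}

\subsection{Proof of Proposition \ref{prop:unique}}

\paragraph{Step 1 - Compactness.}
We use the splitting argument of \cite{brezis83}. Let $(f_k,g_k)$ be as in the statement. Since $\|\widehat f_k\widehat g_k\|_2^2\le\|\widehat f_k\widehat g_k\|_\infty$, after a common modulation we may assume that $|\widehat f_k(0)\widehat g_k(0)|\ge K^2/2$. Along a subsequence, $f_k$ and $g_k$ have non-zero weak limits $f$ and $g$.

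The transforms of $f_k-f$ and $g_k-g$ tend to zero pointwise and boundedly. By dominated convergence,
\[
\|f_k\star g_k\|_2^2=\|f\star g\|_2^2+\|(f_k-f)\star(g_k-g)\|_2^2+o(1).
\]
With $y=\|f\|_2^2$ and $z=\|g\|_2^2$ in $(0,1]$, this gives $1\le yz+(1-y)(1-z)$. Hence $y=z=1$. The convergence is therefore strong, and $(f,g)$ is a maximizer. It remains to classify the maximizers.

\paragraph{Step 2 - Positivity and monotonicity.}
If $(f,g)$ is a maximizer, then $g$ is a top eigenfunction of $v\mapsto\mb 1_J(f^*\star f\star v)$, whose kernel is continuous. So $g$ is continuous on $J$. If $f,g\ge0$, the kernel is non-negative and is positive near the diagonal. The zero set of $g$ is then open and closed in $J$, so $g>0$. The same holds for $f$.

For a given maximizing $f\ge0$, the maximizing $g\ge0$ is unique. Otherwise the modulus of the difference of two of them would be a non-negative top eigenfunction with a zero.

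Riesz's rearrangement inequality \citep[Theorem 3.7]{lieb01} states that, for non-negative functions, $\ip{f\star g}h$ does not decrease when all three are replaced by their symmetric decreasing rearrangements. So there is a symmetric decreasing maximizer $(f,g)$, and with $h=f\star g/K$ it satisfies \eqref{EL}.

Convolution preserves symmetric decreasing functions, and $f$ and $g$ are bounded below on $I$ and $J$. So $h$ is a positive multiple of $\mb 1_I\star\mb 1_J$ plus a symmetric decreasing function. We deduce, in turn, that
\begin{equation}\label{strict}
\begin{gathered}
h\text{ is strictly decreasing on }[\tfrac{r-1}2,\tfrac{r+1}2],\\
\mb 1_J\star h\text{ and }f\text{ are strictly decreasing on }[0,\tfrac12].
\end{gathered}
\end{equation}

\paragraph{Step 3 - Two spectral bounds.}
Fix a symmetric decreasing maximizer. Put $k=K^2$ and $\nu=1-(\int f)^2\ge0$. Let $K\alpha$ be the larger of the norms of $v\mapsto g\star v$ and $v\mapsto\mb 1_J(h\star v)$ on even $v\in L^2(I)$ orthogonal to $f$. Let $K\beta$ be the norm of $v\mapsto f\star v$ on even $v\in L^2(J)$ orthogonal to $g$. Clearly $\alpha\le1$. We claim that
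\begin{equation}\label{key}
2\alpha^2+(1-\alpha^2)\nu\le\frac1k-1<1-\beta .
\end{equation}

For the first inequality, let $\varrho$ be $g\star g$ or $h\star h$. It is non-increasing on $[0,\infty)$, with $\varrho(0)=1$. Let $\mathcal T$ be the operator with kernel $\varrho(x-y)$ on even functions on $I$, and let $P$ be the projection on $\mb 1_I$. Then
\[
\tr\mathcal T=\frac12+\frac12\int_0^1\varrho,\qquad \tr P\mathcal T=2\int_0^1(1-t)\varrho(t)\,\mathrm dt,
\]
so that
\[
\tr(2-P)\mathcal T=1+\int_0^1(2t-1)\varrho(t)\,\mathrm dt\le1 .
\]
Let $\mathcal B$ be the map at which $\alpha$ is attained, now acting on all even functions. Then $\mathcal B^*\mathcal B\le\mathcal T$ for the corresponding $\varrho$. The operator $\mathcal B^*\mathcal B$ has eigenvalue $k$ at $f$, and eigenvalue $k\alpha^2$ at a unit vector $f_2\perp f$, for which $\ip{f_2}{\mb 1_I}^2\le\nu$. Since $2-P\ge0$, it follows that
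\[
k(1+\nu)+k\alpha^2(2-\nu)\le1 .
\]
This is the first inequality in \eqref{key}.

The number $\mu:=k\beta^2$ is the second eigenvalue of the kernel $(f\star f)(x-y)$ on even functions on $J$. As $k\ge2/3$, the second inequality in \eqref{key} is equivalent to
\begin{equation}\label{mu}
\mu<4k-4+1/k .
\end{equation}
The right side is increasing in $k\ge2/3$. We distinguish two cases.

\emph{Case $1\le r\le1+\sqrt2$.} The trace on even functions is
\[
\frac12\int_J\big(1+(f\star f)(2y)\big)\mathrm dy\le\frac r2+\frac14,
\]
so $\mu\le r/2+1/4-k$. By \eqref{Kbounds}, $5k+1/k\ge6-\frac4{3r}+\frac1{9r^2}$. Thus \eqref{mu} follows from
\[
\frac r2+\frac4{3r}-\frac1{9r^2}<\frac74 .
\]
The left side is convex for $r\ge1$. Its values at the endpoints are $1.722\ldots$ and $1.740\ldots$, so the inequality holds.

\emph{Case $r\ge1+\sqrt2$.} Take the trial functions $\mb 1_I$ and $g_0=\sqrt{2/r}\cos(\pi y/r)\mb 1_J$. Since $(g_0\star g_0)(t)\ge1-\pi^2t^2/(2r^2)$, we get $k\ge1-\varepsilon$, where $\varepsilon:=\pi^2/(12r^2)<1/7$. Therefore
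\[
4k-4+1/k\ge\frac1{1-\varepsilon}-4\varepsilon>\max\Big(1-3\varepsilon,\frac7{12}\Big),
\]
where we used that the left side equals $25/42$ at $k=6/7$.

Expand an even $v\in L^2(J)$ in the normalized basis $\cos(j\pi x/(r+1))$, $j=1,3,5,\dots$, of even functions on $S$. Convolution with $f$ keeps the support in $S$ and multiplies the $j$-th coefficient by $\int f(x)\cos(\xi x)\,\mathrm dx$, where $\xi=j\pi/(r+1)$. By Cauchy--Schwarz, the square of this multiplier is at most $\frac12(1+\sin\xi/\xi)$. Imposing the single constraint that the first coefficient vanish, we get from the min-max principle
\[
\mu\le\sup_{\xi\ge\xi_0}\frac12\Big(1+\frac{\sin\xi}\xi\Big),\qquad\xi_0:=\frac{3\pi}{r+1}<2.8 .
\]
For $\xi\ge2.8$, we have $\sin\xi/\xi\le1/6$. For $\xi\le2.8$, we have $\sin\xi/\xi\le1-\xi^2/9$. The latter follows from Taylor's inequality, because $\frac16-\frac y{120}+\frac{y^2}{5040}-\frac{y^3}{362880}$ decreases on $[0,7.84]$ to a value above $0.112$. So $\mu\le\max(1-\xi_0^2/18,\,7/12)$. Finally, $\xi_0^2/18\ge3\varepsilon$ exactly when $r\ge1+\sqrt2$. This proves \eqref{mu}, and hence \eqref{key}.

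\paragraph{Step 4 - Uniqueness among symmetric decreasing maximizers.}
Let $(f,g,h)$ and $(\tilde f,\tilde g,\tilde h)$ be two such triples, labelled so that $\int\tilde f\ge\int f$. Let $\theta_1,\theta_2,\theta_3\in[0,\pi/2)$ be the angles between corresponding functions, with cosines $c_i$ and sines $s_i$. Chebyshev's integral inequality gives $c_1\ge\int f\int\tilde f\ge1-\nu$.

By \eqref{EL} for the second triple, $Kc_1=\ip{f\star\tilde g}{\tilde h}$. Decompose $\tilde g$ along $g$ and $\tilde h$ along $h$. The mixed terms vanish by \eqref{EL} for the first triple. Arguing in the same way for $c_2$ and $c_3$, we obtain
\[
c_1\le c_2c_3+\beta s_2s_3,\qquad c_2\le c_1c_3+\alpha s_1s_3,\qquad c_3\le c_1c_2+\alpha s_1s_2 .
\]
Suppose that $\theta_1>0$, and put $\bar\theta=(\theta_2+\theta_3)/2$. The sum of the last two inequalities reads $\tan(\theta_1/2)\le\alpha\tan\bar\theta$. The first implies $c_1\le1-(1-\beta)\sin^2\bar\theta$. Therefore
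\[
1-\beta\le(1-c_1)(1+\cot^2\bar\theta)\le1-c_1+\alpha^2(1+c_1)\le2\alpha^2+(1-\alpha^2)\nu .
\]
This contradicts \eqref{key}. So $\tilde f=f$, and $\tilde g=g$ by Step 2.

\paragraph{Step 5 - All maximizers.}
Let $(\tilde f,\tilde g,\tilde h)$ be any non-negative maximizing triple. By Step 4, its rearrangement is $(f,g,h)$. Subtract small multiples of $\mb 1_I$ and $\mb 1_J$ from $\tilde f$ and $\tilde g$, and apply Riesz's inequality to each resulting term. Equality must hold in every term, so
\[
\ip{\mb 1_I\star\mb 1_J}{\tilde h}=\ip{\mb 1_I\star\mb 1_J}{h},\qquad
\ip{\tilde f}{\mb 1_J\star\tilde h}=\ip f{\mb 1_J\star h}.
\]
We always have $\int_{-x}^x\tilde h\le\int_{-x}^xh$. The first identity forces equality for all $x\in(\frac{r-1}2,\frac{r+1}2)$. Equality means that $\tilde h\ge h(x)$ on $[-x,x]$ and $\tilde h\le h(x)$ outside, so $\tilde h(\pm x)=h(x)$ by continuity.

As $\int\tilde h=\int h$, it follows that $\mb 1_J\star\tilde h=\mb 1_J\star h$ on $I$. By \eqref{strict}, the same reasoning applied to the second identity gives $\tilde f=f$. Then $\tilde g=g$.

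Finally, a complex maximizer has moduli $(f,g)$, and the modulus of its convolution equals $f\star g$. So the product of its two continuous phase factors, taken at $x\in I$ and $y\in J$, depends only on $x+y$. By Cauchy's functional equation, both factors are constant multiples of the same $e^{2\pi\rmi sx}$. \qed

\subsection{Proof of Proposition \ref{prop:nondeg}}

Since $\cQ$ is compact, it suffices to prove that $Q(w)<\|w\|_2^2$ for non-zero $w\in\cW$. On real triples $\omega=(v_1,v_2,w)\in L^2(I)\oplus L^2(J)\oplus L^2(S)$, define the symmetric operator
\[
\mathcal M\omega:=\frac1K\big(\mb 1_I(h\star v_2+g\star w),\ \mb 1_J(h\star v_1+f\star w),\ g\star v_1+f\star v_2\big).
\]
Take the maximizing $v_1,v_2$ in \eqref{Q}, and split $(v_1,v_2,w)$ into its real and imaginary, even and odd parts. Then $Q(w)-\|w\|_2^2$ is the sum, over these four parts $\omega$, of
\[
\pm\ip{\mathcal M\omega}\omega-\|\omega\|^2.
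\]
The sign is $+$ for the real even and imaginary odd parts. It is $-$ for the other two, after the sign of their third component is reversed.

In an even part, the components are orthogonal to $f$, $g$ and $h$. Therefore
\begin{align*}
|\ip{\mathcal M\omega}\omega|&\le2\alpha\|v_1\|(\|v_2\|+\|w\|)+2\beta\|v_2\|\|w\|\\
&\le\|v_1\|^2+(2\alpha^2+\beta)(\|v_2\|^2+\|w\|^2).
\end{align*}
By \eqref{key}, $2\alpha^2+\beta<1$. So $|\ip{\mathcal M\omega}\omega|<\|\omega\|^2$ unless $\omega=0$.

Identify odd triples with their restrictions to the positive half-lines. There $\mathcal M$ has a symmetric kernel $\mathcal M(x,y)\ge0$, made of the blocks $(\psi(x-y)-\psi(x+y))/K$ with $\psi\in\{f,g,h\}$. Multiplying \eqref{EL} by $x$ shows that $\omega_0=(xf,xg,xh)$ is a positive eigenfunction with eigenvalue $1$. Writing $\omega=\tau\omega_0$, we have
\[
\|\omega\|^2\mp\ip{\mathcal M\omega}\omega=\frac12\iint\mathcal M(x,y)\,\omega_0(x)\omega_0(y)\,\big(\tau(x)\mp\tau(y)\big)^2\ge0 .
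\]
Suppose that equality holds, and let $\tau_1,\tau_2,\tau_3$ be the components of $\tau$.

By \eqref{strict}, the $f$-block is positive for $|x-y|<1/2$. So $\tau_2$ is a constant $c$ and $\tau_3=\pm c$. The $g$-block is positive when $|y-r/2|<x$, which gives $\tau_1=c$. The $h$-block is positive when $x+y>(r-1)/2$, which gives $c=\pm c$. Thus equality with $\omega\ne0$ requires the sign $+$ and $\omega=c\omega_0$.

All four terms are therefore non-positive. They can all vanish only if $w$ is a real multiple of $\rmi xh$, and $\cW$ contains no such $w$ other than $0$. \qed

\subsection{Proof of Lemma \ref{lem:lind}}

Put $\beta=\log(2n)/\Delta$ and $F=\beta^{-1}\log\tr e^{\beta\mb X}$, so that $\lambda_1\le F\le\lambda_1+\Delta$. Duhamel's formula and H\"older's inequality for Schatten norms give
\[
|\partial_{a_k}^j\tr e^{\beta\mb X}|\le(2\beta)^j\tr e^{\beta\mb X}.
\]
Hence $|\partial_{a_k}^jF|\le C\beta^{j-1}$ for $j=1,2,3$.

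Let $\chi$ be smooth and decreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The $j$-th derivative of $\chi((F-x)/\Delta)$ in $a_k$ is at most $C\beta^j$ in modulus. Its second-order Taylor remainder at $a_k=0$ is thus at most $C|\beta a_k|^{\gamma'}$, where $\gamma'=\min(\gamma,3)$.

Replace the $a_k$ by independent copies of the $a'_k$, one at a time. The first two moments match, so the expectation changes by $O(n\beta^{\gamma'})=o(1)$ in total. This proves the first claim. The same replacement changes $\E F$ by $O(n\beta^{\gamma'-1})=o(\sqrt n)$, which proves the second. \qed

\subsection{Proof of Lemma \ref{lem:cluster}}

Let $\mb G'$ be the direct sum of the $\mb G[V]$ over the windows, extended by zero. It satisfies the same hypotheses as $\mb G$. Let $(\mb G_a,\mb G_b)$ be $(\mb G,\mb G')$ in either order. Suppose that $\mu=\lambda_1(\mb G_a^{1/2}\mb D\mb G_a^{1/2})>2\eta\sqrt\ell$, with unit eigenvector $\mb v$. It suffices to prove that $\lambda_1(\mb G_b^{1/2}\mb D\mb G_b^{1/2})\ge\mu-\ell^{-2}$.

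The vector $\mb y=\mb D\mb G_a^{1/2}\mb v/\mu$ satisfies
\[
\|\mb y\|\le1/\eta,\qquad\mb D\mb G_a\mb y=\mu\mb y,\qquad
\ip{\mb G_a\mb y}{\mb y}=1,\qquad\ip{\mb D\mb G_a\mb y}{\mb G_a\mb y}=\mu .
\]
Let $\mb P$ be the projection on the active indices, and put $\mb D_0=\mb D(1-\mb P)$. Then $\|\mb D_0\mb G_a/\mu\|\le1/2$ and $\mb y=\mb P\mb y+\mb D_0\mb G_a\mb y/\mu$. Hence
\[
(\mb G-\mb G')\mb y=\sum_{k\ge0}\mb E_k\mb y,\qquad \mb E_k:=(\mb G-\mb G')(\mb D_0\mb G_a/\mu)^k\mb P .
\]
The terms with $k>10\log\ell$ have total norm $O(\ell^{-6})$.

Let $k\le10\log\ell$, and put $\kappa(j)=(1+\dist(j,0))^{-1}$, so that $\sum_j\kappa(j)\le C\ell$. An entry of $\mb E_k$ is a sum over paths of $k+1$ steps that end at an active index. If every step has length at most $R/(k+1)$, the path stays in one window, and the factor from $\mb G-\mb G'$ vanishes.

The block entries of $\mb E_k$ are therefore bounded by those of convolution with $(k+1)\kappa^{\star k}\star\kappa'$, restricted to the active columns. Here $\kappa'$ is the part of $\kappa$ at distances greater than $R/(k+1)$. By the sparsity assumption, the sum of any translate of $\kappa'$ over the active set is $O(\ell/R)$.

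So the row sums of $\mb E_k$ are at most $(k+1)(C\ell)^{k+1}/R$, and its column sums are at most $(C\ell)^{k+1}$. Since $(C\ell)^k=\exp(O(\log^2\ell))$, Schur's test gives $\|\mb E_k\|\le R^{-1/3}$.

We conclude that $\|(\mb G_a-\mb G_b)\mb y\|=O(\ell^{-6})$. The Rayleigh quotient of $\mb G_b^{1/2}\mb D\mb G_b^{1/2}$ at $\mb G_b^{1/2}\mb y$ is then
\[
\frac{\ip{\mb D\mb G_b\mb y}{\mb G_b\mb y}}{\ip{\mb G_b\mb y}{\mb y}}=\mu+O(\ell^{-5}),
\]
as required. \qed

\end{document}
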